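\documentclass{amsart}

\usepackage{amssymb} \usepackage{amsfonts} \usepackage{amsmath} \usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matN}{\mathbb{N}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{Connected taut and normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Normal surface theory represents the surfaces in a $3$-manifold by lattice points in finitely many cones. We show that the set of points representing \emph{connected} surfaces can be computationally universal. Using interval pairings, units in a cubic field, and books of $I$-bundles, we prove that every closed hyperbolic $3$-manifold has a finite cover $M$ for which the following problems are undecidable:
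\begin{itemize}
\item whether $M$ contains a connected taut surface having prescribed algebraic intersection numbers with given loops;
\item whether $M$ contains a connected incompressible surface whose homology class and Euler characteristic satisfy given linear equations;
\item whether a fixed simplicial triangulation of $M$, which may be chosen arbitrarily, contains a connected normal surface whose coordinates satisfy given linear equations.
\end{itemize}
We also prove the corresponding result for simple closed curves on a surface.
\end{abstract}

\maketitle

\section*{Introduction}
Our subject is the existence of connected surfaces satisfying linear conditions in a $3$-manifold. Theorem~\ref{main:thm} says that the homology classes of connected taut surfaces can encode any recursively enumerable set, in a finite cover of any closed hyperbolic manifold. Theorems~\ref{incompressible:thm} and~\ref{normal:thm} deduce that the existence problem is undecidable for incompressible and for normal surfaces. Theorem~\ref{curves:thm} shows that the same phenomenon already occurs for curves on a surface.

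\subsection*{Taut surfaces}
Normal coordinates turn surfaces into lattice points. When disconnected surfaces are allowed, the search for a normal surface satisfying some linear equations is a problem in integer linear programming, and so it is decidable. The taut surfaces, which realize the Thurston norm, are likewise governed by finitely many cones \cite{TW}.

Connectedness is less well understood. For a single normal surface it can be tested in polynomial time, by the algorithm of Agol, Hass, and Thurston \cite{AHT}. Some special families are described completely. Fominykh and Martelli \cite{FM} study which triangulations contain non-trivial normal surfaces, and count the normal tori and Klein bottles in layered lens spaces. In the cone over a fibred face, a taut surface is connected exactly when its class is primitive \cite{Thu}. More generally, McMullen \cite{McM} finds a connected taut surface dual to each primitive homomorphism $\pi_1(M)\to\matZ$ whose kernel has finite first Betti number.

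Dunfield, Garoufalidis, and Rubinstein \cite{DGR} proved that the number of possibly disconnected essential surfaces in a large class of hyperbolic manifolds is quasi-polynomial in the Euler characteristic. They identify the key obstacle to counting by genus as the problem of determining which lattice points in a cone give connected surfaces; see \cite{Lee} for recent computations. Our main result shows that a linear slice of this set of points can be as complicated as any recursively enumerable set.

\begin{thm}\label{main:thm}
Let $M_0$ be a closed hyperbolic $3$-manifold and let $A\subset\matN$ be recursively enumerable. There are an oriented finite cover $M$ of $M_0$ and oriented loops $\gamma_0,\ldots,\gamma_h$ in $M$ such that $A$ is the set of the numbers $S\cdot\gamma_0$, where $S$ ranges over the connected taut surfaces with
\begin{equation}\label{slice:eq}
S\cdot\gamma_1=1,\qquad S\cdot\gamma_2=\ldots=S\cdot\gamma_h=0.
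\end{equation}
Each homology class satisfying \eqref{slice:eq} contains a unique taut surface up to isotopy.
\end{thm}

\begin{cor}\label{main:cor}
Every closed hyperbolic $3$-manifold has a finite cover $M$, with loops $\gamma_0,\ldots,\gamma_h$, for which no algorithm decides, given $n$, whether some connected taut surface satisfies \eqref{slice:eq} and $S\cdot\gamma_0=n$. The least genus of such a surface, when there is one, is not bounded by any computable function of $n$.
\end{cor}

Note that the manifold and the loops are fixed, and the input is a single integer. The strongest earlier lower bounds known to us for existence problems of this kind are NP-hardness results \cite{AHT, BuHe}.

\subsection*{Incompressible and normal surfaces}
Every primitive homology class is represented by a connected embedded surface \cite{MP}. Once the genus enters the conditions, however, the problem becomes undecidable even without tautness. The cover in the next two statements is that of Corollary~\ref{main:cor}.

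\begin{thm}\label{incompressible:thm}
Every closed hyperbolic $3$-manifold has a finite cover $M$ for which no algorithm decides whether a given finite system of linear equations in $[S]$ and $\chi(S)$ is satisfied by a connected oriented incompressible surface $S\subset M$. The same holds with ``embedded'' in place of ``incompressible''.
\end{thm}

\begin{thm}\label{normal:thm}
Every closed hyperbolic $3$-manifold has a finite cover $M$ with the following property. For each simplicial triangulation of $M$, no algorithm decides whether a given finite system of linear equations in the normal coordinates is satisfied by a connected normal surface.
\end{thm}

\begin{rem}
These results do not settle the conjecture of \cite{DGR} on the asymptotic number of all connected essential surfaces. We also do not know whether Corollary~\ref{main:cor} remains true with ``incompressible'' in place of ``taut''.
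\end{rem}

\subsection*{Curves on surfaces}
In dimension two we can take the conditions to be homogeneous. After the vertices are removed, they describe a rational polyhedron of projective measured laminations, not necessarily closed.

\begin{thm}\label{curves:thm}
There is a triangulated closed orientable surface for which no algorithm decides whether a given finite system of homogeneous linear inequalities in the edge weights, strict or not, is satisfied by a connected normal curve.
\end{thm}

\subsection*{Interval pairings}
The components of a normal surface are the orbits of a system of interval pairings \cite{AHT}. Divisibility is easily expressed by counting orbits, but the existential theory of addition and divisibility is decidable \cite{Lip}. We obtain multiplication from three translations of an interval. The Euclidean algorithm for three translations is due to Castelli, Mignosi, and Restivo \cite{CMR}, and is related to the work of Arnoux and Rauzy \cite{AR}. We show that finitely many such systems together control the norm of a cubic field. From the units of that field we recover multiplication, by adapting a device of Pheidas \cite{Phe}.

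On the arithmetic side, the closest result is the recent proof that word equations with length constraints are undecidable \cite{WE}, which also exploits the iteration of a cycle of Nielsen moves. A solution of a word equation is a colouring constant on the orbits of some pairings, so it certifies that certain points lie in different orbits. We need to express that there is only one orbit, and we do not use that result.

To realize the pairings in a finite cover we use a $2$-complex built by Sun \cite{Sun} from the surfaces of Kahn and Markovic \cite{KM}, and subgroup separability \cite{Agol}. We then have to exclude all other taut surfaces, for infinitely many classes at once. This combines an area estimate with the cut-and-paste method of Scharlemann and Thompson \cite{ST} and Kakimizu \cite{Kak}.

Section~\ref{definitions:section} collects the definitions, and Section~\ref{trees:section} contains the arithmetic. In Section~\ref{taut:section} we prove Theorem~\ref{main:thm}, Corollary~\ref{main:cor}, and Theorem~\ref{incompressible:thm}. Section~\ref{normal:section} treats Theorems~\ref{normal:thm} and~\ref{curves:thm}.

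\section{Surfaces, pairings, and patterns}\label{definitions:section}
We write $\matN=\{0,1,2,\ldots\}$. Linear equations, inequalities, and affine maps have integer coefficients. A \emph{polyhedron} is the set of integer solutions of finitely many linear inequalities. Graphs may have loops and multiple edges.

Let $M$ be a closed oriented hyperbolic $3$-manifold. Unless otherwise stated, a \emph{surface} in $M$ is closed, embedded, oriented, and possibly disconnected. It is thus also co-oriented. Let $\chi_-(S)$ be the sum of $-\chi$ over the components of $S$ other than spheres. The surface is \emph{norm-minimizing} if it minimizes $\chi_-$ in its homology class, and \emph{taut} if in addition no component is a sphere or a torus. Incompressible surfaces have no sphere components by convention. Every non-zero class contains a taut surface. A taut surface is incompressible, and no non-empty union of its components is null-homologous.

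A \emph{system of $k$ pairings} is a vector
$$z=(m;\ a_1,b_1,w_1;\ \ldots;\ a_k,b_k,w_k)\in\matN^{3k+1}$$
with $m\geqslant1$, $a_j+w_j\leqslant m$, and $b_j+w_j\leqslant m$ for all $j$. Its graph $G(z)$ has vertices $1,\ldots,m$, and an edge joining $a_j+i$ to $b_j+i$ for each $j$ and each $1\leqslant i\leqslant w_j$.

A \emph{triangular complex} $X$ has one vertex, finitely many oriented edges, and finitely many triangles. Each triangle is attached along a word $ee'(e'')^{-1}$, and is denoted by $ee'=e''$. A \emph{pattern} in $X$ is a graph which misses the vertex, meets each edge $e$ in a finite number $n_e$ of points, and meets each triangle in disjoint arcs joining distinct sides. The numbers $n_e$ determine the pattern.

A \emph{cocycle} is an integer function $\varphi$ on the edges with $\varphi(e)+\varphi(e')=\varphi(e'')$ for every triangle. It determines a pattern $\tau(\varphi)$ with $n_e=|\varphi(e)|$. This pattern is co-oriented, so that it crosses $e$ with the sign of $\varphi(e)$.

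\section{Trees}\label{trees:section}
\subsection{Definable sets}
\begin{defn}\label{definable:defn}
A set $D\subset\matZ^r$ is \emph{definable} if
$$D=\{\lambda(z)\ |\ z\in\Lambda,\ G(z)\text{ is connected}\},$$
where $\lambda$ is an affine map and $\Lambda\subset\matZ^{3k+1}$ is a polyhedron consisting of systems of pairings with $w_1+\ldots+w_k=m-1$.
\end{defn}

The last condition implies that $G(z)$ is connected if and only if it is a tree. The goal of this section is the following.

\begin{thm}\label{definable:thm}
Every recursively enumerable subset of $\matN$ is definable.
\end{thm}

The paths $(m;0,1,m-1)$ show that $\matN$ is definable. Affine images of definable sets, and their intersections with polyhedra, are clearly definable. So are products: place the second interval after the first, and add one edge joining their first vertices. Therefore we may build definable sets from others using conjunctions, linear inequalities, affine substitutions, and existential quantifiers over $\matZ$. Taking a product with $\matN$, projecting, and renumbering the pairings, we may also assume that $w_1=1$ on $\Lambda$.

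\begin{lemma}\label{divisibility:lemma}
The set of pairs $(x,y)$ with $x\geqslant2$, $y\geqslant0$, and $x\mid y$ is definable.
\end{lemma}
\begin{proof}
Take $m=x+y$ and the pairings $(0,x,y)$, $(0,1,x-2)$, and $(0,m-1,1)$. There are $m-1$ edges. The first pairing joins up each residue class modulo $x$, and the second joins all the non-zero classes together. The third joins $1$ to $x+y$. Hence the graph is connected exactly when $x\mid y$.
\end{proof}

\subsection{Three translations}
For $v=(p,q,r)$ we write $|v|=p+q+r$. Suppose that $p,q,r\geqslant1$. Let $G_n(v)$ be the graph on $1,\ldots,n$ with edges $\{i,i+s\}$, where $s$ runs through the three entries of $v$ and $1\leqslant i\leqslant n-s$. These graphs increase with $n$. The graph $G_{p+q}(v)$ has at least as many edges as vertices, so it contains a cycle. Let $\nu(v)<p+q$ be the largest $n$ for which $G_n(v)$ is a forest, and set
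$$\delta(v)=|v|-2\nu(v).$$
The bound on $\nu$ gives
\begin{equation}\label{hole:eq}
\delta(p,q,r)>r-p-q.
\end{equation}
Note also that $G_n(v)$ has Euler characteristic $|v|-2n$ when $n\geqslant\max(p,q,r)$.

\begin{lemma}\label{euclid:lemma}
We have $\delta(r,p+r,q+r)=\delta(p,q,r)$.
\end{lemma}
\begin{proof}
Let $n\geqslant0$. In $G_{n+r}(r,p+r,q+r)$, slide the upper end of each edge $\{i,i+p+r\}$ along the edge $\{i+p,i+p+r\}$, and do the same with $q$ in place of $p$. The homotopy type is unchanged. Each of the vertices $n+1,\ldots,n+r$ is now a leaf or is isolated, and removing them leaves $G_n(p,q,r)$. So one graph is a forest if and only if the other is. Thus $\nu$ increases by $r$, while $|v|$ increases by $2r$.
\end{proof}

\begin{lemma}\label{forest:lemma}
For each $c\geqslant1$ there is a definable set $D_c$ of pairs $(v,d)$, with all entries positive, such that:
\begin{enumerate}
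\item if $(v,d)\in D_c$, then $\delta(v)\leqslant cd$;
\item if $\delta(v)=c$ and $\nu(v)\geqslant\max(p,q,r)$, then $(dv,d)\in D_c$ for all $d\geqslant1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider integers $n\geqslant\max(p,q,r)$ and $0\leqslant s_1,\ldots,s_c\leqslant n-d$ with $|v|-2n=cd$. Add to $G_n(v)$ the pairings $(s_i,s_i+1,d-1)$ for $1\leqslant i\leqslant c$, and $(s_i,s_{i+1},1)$ for $1\leqslant i<c$. These $cd-1$ new edges join together all the points of the intervals $[s_i+1,s_i+d]$, and bring the number of edges to $n-1$. Let $D_c$ be the set of $(v,d)$ for which some choice gives a connected graph. It is definable.

A connected graph in this family is a tree. Then $G_n(v)$ is a forest, so $n\leqslant\nu(v)$. This proves (1).

In (2), put $n=\nu(v)$. The forest $G_n(v)$ has $c$ components; pick a vertex $x_i$ in each. The graph $G_{dn}(dv)$ consists of $d$ copies of $G_n(v)$, one for each residue modulo $d$. The intervals with $s_i=d(x_i-1)$ meet all its components, as required.
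\end{proof}

\subsection{A cubic field}
Let $\beta=1.839\ldots$ be the real root of $x^3-x^2-x-1$, and let $\calO=\matZ[\beta]\subset\matR$. We identify $(p,q,r)\in\matZ^3$ with $p+q\beta+r\beta^2$. The symbol $|v|$ still denotes the sum of the coordinates of $v\in\calO$. Let $\sigma$ be a non-real embedding of $\matQ(\beta)$ in $\matC$. The norm of $v$ is $\Nm(v)=v\,\sigma(v)\overline{\sigma(v)}$. The element $\beta$ is a unit of norm $1$, and
$$\beta\cdot(p,q,r)=(r,p+r,q+r).$$
So Lemma~\ref{euclid:lemma} says that $\delta(\beta v)=\delta(v)$.

If $v\in\calO$ is a positive real number, the direction of the vector $\beta^jv$ tends to that of the eigenvector $(1,1+\beta^{-1},\beta)$ as $j\to\infty$, because $\sigma(\beta)$ has modulus less than $1$. In particular the coordinates of $\beta^jv$ are eventually positive. Hence $\delta$ extends uniquely to a $\beta$-invariant function on the positive elements of $\calO$.

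The function $\delta$ can be very small compared with the norm, but finitely many of its translates cannot all be small at once.

\begin{prop}\label{norm:prop}
There are positive elements $g_1,\ldots,g_l\in\calO$ and a constant $C$ such that
$$\Nm(v)\leqslant C\max_i\delta(g_iv)^3$$
for every positive $v\in\calO$.
\end{prop}
\begin{proof}
Identify $\calO\otimes\matR$ with $\matR\times\matC$ through $v\mapsto(v,\sigma(v))$. Let $\mathbb T$ be the quotient of the multiplicative group $\matR_{>0}\times\matC^*$ by $\beta$ and by the positive scalars. It is the quotient of $\matC^*$ by the powers of $\sigma(\beta)/\beta$, a number of modulus less than $1$. So $\mathbb T$ is compact. Since $\matQ(\beta)$ is dense in $\matR\times\matC$, the positive elements of $\calO$ have dense image in $\mathbb T$.

The open cone $\Omega=\{p>0,\ q>0,\ r>2(p+q)\}$ meets $\matR_{>0}\times\matC^*$, so it determines a non-empty open subset of $\mathbb T$. By density and compactness, finitely many translates $g_i^{-1}\Omega$, with $g_i\in\calO$ positive, cover $\mathbb T$.

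Given $v$, we therefore find $i$ and $j\in\matZ$ such that $w=\beta^jg_iv=(p,q,r)$ lies in $\Omega$. By \eqref{hole:eq} we have $\delta(g_iv)=\delta(w)>r/2$. On the other hand $\Nm(v)\leqslant\Nm(w)$, and $\Nm(w)$ is at most a constant times $r^3$ on $\Omega$.
\end{proof}

Set $c_i=\delta(g_i)$. Each entry of $(1,1+\beta^{-1},\beta)$ is less than half their sum, and $\nu(\beta^jg_i)=(|\beta^jg_i|-c_i)/2$ for large $j$. After multiplying the $g_i$ by a high power of $\beta$, we may thus assume that for all $j\geqslant0$ the coordinates of $\beta^jg_i$ are positive and at most $\nu(\beta^jg_i)$. In particular $c_i\geqslant1$, being the number of components of a forest.

Fix an integer $Q\geqslant4$ larger than $C\max_ic_i^3$. Let $E$ be the group of positive units of $\calO$ congruent to $1$ modulo $Q$. It contains a power $\eta>1$ of $\beta$. If $u\in E$ and $u>1$, then $\sigma(u)$ has modulus $u^{-1/2}<1$, and hence $Q^3\leqslant\Nm(u-1)<4u$. Therefore
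\begin{equation}\label{gap:eq}
u\in E,\ u>1\quad\Longrightarrow\quad u>16.
\end{equation}

\begin{lemma}\label{product:lemma}
There is a definable set $\Pi\subset\matZ\times\calO\times\calO$ which contains $(d,\eta^j,d\eta^j)$ for all $d\geqslant1$ and $j\geqslant0$, and such that $w=du$ whenever $(d,u,w)\in\Pi$.
\end{lemma}
\begin{proof}
Let $U$ be the set of pairs $(d,v)$ such that $d\geqslant1$, the coordinates of $v-d$ are non-negative multiples of $Qd$, and $(g_iv,d)\in D_{c_i}$ for all $i$. Multiplication by $g_i$ is linear, so $U$ is definable by Lemmas~\ref{divisibility:lemma} and~\ref{forest:lemma}. It contains $(d,d\eta^j)$, by Lemma~\ref{forest:lemma}-(2).

If $(d,v)\in U$, then $v=du$ with $u\in\calO$ positive and congruent to $1$ modulo $Q$. Lemma~\ref{forest:lemma}-(1) and Proposition~\ref{norm:prop} give $d^3\Nm(u)\leqslant C\max_i(c_id)^3$, so $0<\Nm(u)<Q$. As $\Nm(u)\equiv1$ modulo $Q$, the norm is $1$. Thus $u\in E$.

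Let $\Pi$ consist of the triples $(d,u,w)$ such that $(1,u)$, $(d,w)$, and $(d+1,w+u)$ all lie in $U$. It contains the required triples. For any triple in $\Pi$ we have $w=du'$ and
$$du'+u=(d+1)u''$$
with $u,u',u''\in E$. Suppose that $u\neq u'$, so that $u''$ lies strictly between them. If $u'>u''$, then \eqref{gap:eq} gives $du'>16du''>(d+1)u''$, which is impossible. If $u'<u''<u$, then by \eqref{gap:eq} the moduli of $\sigma(u)$ and $\sigma(u'')$ are less than a quarter of that of $\sigma(u')$. Applying $\sigma$ to the equation gives $d<(d+2)/4$, again impossible. Hence $u=u'$.
\end{proof}

\subsection{Proof of Theorem~\ref{definable:thm}}
The sequence $|\eta^j|$ starts at $1$, tends to infinity, and satisfies $|\eta^{j+1}|\leqslant L|\eta^j|$ for some integer $L\geqslant1$. So for every $x\geqslant1$ there is a $j$ with $x\leqslant|\eta^j|\leqslant Lx$. Let $B$ be the definable set of pairs $(x,y)$ for which there exist $u,w$ with
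$$(x,u,w)\in\Pi,\qquad |u|\leqslant Lx,\qquad y\leqslant|w|.$$
It contains $(x,x^2)$ for all $x\geqslant1$, and all its elements satisfy $y\leqslant Lx^2$.

Let $x_0=2L+1$. For $x\geqslant x_0$ and $y\geqslant1$, we claim that $y=x^2$ if and only if
$$(x,y)\in B,\qquad x-1\mid y-1,\qquad x\mid y,\qquad x+1\mid y-1.$$
These conditions are clearly necessary. Conversely, they imply that $y-x^2$ has absolute value at most $Lx^2$ and is divisible by the least common multiple of $x-1,x,x+1$. That multiple is at least $(x^3-x)/2>Lx^2$, which proves the claim.

The identity
$$2xy=(x+y+x_0)^2-(x+x_0)^2-(y+x_0)^2+x_0^2$$
now shows that the graph of multiplication on $\matN$ is definable. By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Mati}, every recursively enumerable set is a projection of the set of solutions in $\matN$ of a polynomial equation. Such an equation is an existentially quantified conjunction of linear equations and multiplications, so the set is definable. \qed

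\section{Constructions of taut surfaces}\label{taut:section}
\subsection{From pairings to patterns}
The next result transfers Theorem~\ref{definable:thm} to cocycles, and replaces all the inequalities by equations.

\begin{prop}\label{pattern:prop}
Let $A\subset\matN$ be recursively enumerable. There are a triangular complex $X$, an edge $t$, a group $Z$ of cocycles defined by homogeneous linear equations, and a linear form $\lambda$, such that
$$A=\{\lambda(\varphi)\ |\ \varphi\in Z,\ \varphi(t)=1,\ \tau(\varphi)\text{ is connected}\}.$$
Every edge lies in a triangle, and the link of the vertex is connected. Moreover, there are signs $\varepsilon_e$ such that $|\varphi(e)|=\varepsilon_e\varphi(e)$ for all $e$ and all the cocycles occurring in this formula.
\end{prop}
\begin{proof}
Take $\Lambda$ and $\lambda$ as in Definition~\ref{definable:defn}, with $w_1=1$ on $\Lambda$. Start with an edge $I$. For each $1\leqslant j\leqslant k$ add edges $u_j,p_j,q_j,s_j,p_j',q_j',s_j'$ and the triangles
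$$p_ju_j=q_j,\qquad q_js_j=I,\qquad p_j'u_j=q_j',\qquad q_j's_j'=I.$$
The cocycles correspond bijectively to the vectors $z\in\matZ^{3k+1}$, through
$$m=\varphi(I),\quad a_j=\varphi(p_j),\quad b_j=\varphi(p_j'),\quad w_j=\varphi(u_j).$$
If $z$ is a system of pairings, then $\varphi\geqslant0$, and the pattern joins the $i$-th point of $u_j$ to the points $a_j+i$ and $b_j+i$ of $I$. It is a subdivision of $G(z)$ with some hanging arcs. Put $t=u_1$, and impose $\varphi(t)=1$.

For each inequality $\ell(z)\geqslant0$ defining $\Lambda$, add new edges $x,y,t',y'$ and the triangles
$$tx=y,\qquad xt=y,\qquad t'x=y'.$$
Impose $\varphi(t')=1$ and $\varphi(x)=-1-\ell(z)$. The first two triangles form a torus. In it the pattern is a normal multicurve meeting $t$ once, and hence is a single curve. If $\ell(z)\geqslant0$, then $|\varphi(x)|=1+|\varphi(y')|$, so every arc in the third triangle has an end on $x$. The new part of the pattern is then connected, and meets the rest only at the point on $t$. If $\ell(z)<0$, then $\varphi(y')=1+\varphi(x)$ with $\varphi(x)\geqslant0$. In that case an arc joins $t'$ to $y'$ and forms a component by itself.

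Therefore $\tau(\varphi)$ is connected if and only if $z\in\Lambda$ and $G(z)$ is connected. When this happens, $\varphi$ is non-positive on the edges $x,y,y'$ and non-negative on the others. We make $\lambda$ and the imposed equations, other than $\varphi(t)=1$, homogeneous by multiplying their constant terms by $\varphi(t)$.

Finally, add an edge $o$, and the triangles $oe=e$ and $eo=e$ for every other edge $e$. In the link, they join both ends of each edge to both ends of $o$. They force $\varphi(o)=0$, and add only loops to $\tau(\varphi)$.
\end{proof}

\subsection{Books}
From now on $X$ is a triangular complex in which every edge lies in a triangle and the link of the vertex is connected. For each edge $e$, choose a compact connected oriented surface $F_e$ with $\chi(F_e)<0$, having one boundary circle for each side of a triangle attached to $e$. For each triangle $\Delta$, let $\Delta^*$ be the hexagon obtained by cutting off its corners.

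A \emph{thickening} $N$ of $X$ is the oriented $3$-manifold made of the \emph{pages} $F_e\times[0,1]$ and the \emph{bindings} $\Delta^*\times S^1$. For each side $s$ of $\Delta$ attached to $e$, the annulus $s\times S^1$ is glued to the corresponding component of $\partial F_e\times[0,1]$, so that the direction of $e$ matches that of $[0,1]$. The manifold $N$ is a regular neighbourhood of a $2$-complex $Y$, in which the surfaces $F_e$ meet in threes along circles.

A pattern $\tau$ gives a closed surface $S(\tau)\subset N$. It consists of $n_e$ horizontal copies of $F_e$ for each $e$, and of an annulus $\alpha\times S^1$ for each arc $\alpha$. The components of $S(\tau)$ correspond to those of $\tau$, and
\begin{equation}\label{chi:eq}
\chi(S(\tau))=\sum_en_e\chi(F_e).
\end{equation}
Give the $F_e$ hyperbolic metrics with geodesic boundary circles of equal length. Then $Y$ is non-positively curved, and $S(\tau)$ maps to $Y$ by a local isometry. So each component of $S(\tau)$ is $\pi_1$-injective \cite[II.4.14]{BH}. The boundary $\partial N$ is parallel to the surface given by the link of the vertex. Hence it is connected and incompressible.

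We write $S(\varphi)$ for the co-oriented surface $S(\tau(\varphi))$. Its class in $H_2(N)$ depends linearly on $\varphi$. Let $\gamma_e$ be a vertical arc in $F_e\times[0,1]$, closed up by a path in $\partial N$. Then $S(\varphi)\cdot\gamma_e=\varphi(e)$.

\begin{lemma}\label{book:lemma}
Every closed orientable incompressible surface in $N$ is isotopic to some $S(\tau)$.
\end{lemma}
\begin{proof}
Minimize its intersection with the gluing annuli. It then meets them in core circles, its pieces are incompressible, and no piece is an annulus parallel into a gluing annulus. The pieces in a binding are therefore annuli $\alpha\times S^1$, with $\alpha$ joining distinct sides. By the classification of incompressible surfaces in a product \cite[Section 3]{Wal}, the pieces in a page can be made horizontal.
\end{proof}

\subsection{Books in finite covers}
We need the following theorem, for which the case $n=3$ suffices.

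\begin{thm}[Sun \cite{Sun}]\label{Sun:thm}
Let $M_0$ be a closed oriented hyperbolic $3$-manifold and let $n\geqslant2$. There is a compact connected oriented surface $P$, of positive genus and with two boundary circles, such that $\pi_1(M_0)$ contains the fundamental group of the complex obtained by dividing each circle of $\partial P$ by a rotation of order $n$.
\end{thm}

Let $2X$ be the complex obtained from $X$ by replacing each triangle $\Delta$ with two copies $\Delta^+,\Delta^-$. This changes neither the cocycles nor the number of components of a pattern.

\begin{prop}\label{immersion:prop}
There is a convex cocompact subgroup $H<\pi_1(M_0)$ such that $M_H=\matH^3/H$ contains a thickening $N$ of $2X$, whose inclusion is a homotopy equivalence.
\end{prop}
\begin{proof}
Take $n=3$ in Theorem~\ref{Sun:thm}. Map the fundamental group of the complex onto $\matZ_3$, killing $\pi_1(P)$ and sending both singular circles to generators. The associated cover $Y_0$ consists of three copies $P_1,P_2,P_3$ of $P$ glued along two circles $c^+,c^-$. All three induce the same orientation on each circle.

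The group $H_0=\pi_1(Y_0)$ has cohomological dimension $2$ and second Betti number $2$. So it has infinite index in $\pi_1(M_0)$ and is not a surface group. By tameness and the covering theorem \cite{AgolTame, CG, Can}, it is convex cocompact, and so are its finitely generated subgroups.

A compact core of $\matH^3/H_0$ is homotopy equivalent to a book of $I$-bundles with three pages $P_i\times[0,1]$ and two solid tori as bindings. These five pieces form the characteristic submanifold of the book. By Johannson's theorem \cite{Joh}, a homotopy equivalence preserves this decomposition and can only alter the order of the pages around the bindings; see also \cite{CM}. We may therefore regard $Y_0$ as embedded in $\matH^3/H_0$, by a homotopy equivalence.

We now construct a complex $Y$ with a locally injective map to $Y_0$. For each triangle $\Delta^\pm$ of $2X$, say $ee'=e''$, take a copy of the circle $c^\pm$. Give the three sides $s$ distinct labels $i^\pm(s)\in\{1,2,3\}$, in a way to be specified below. Give the sides $e,e'$ the sign $\epsilon(s)=+1$, and the side $e''$ the sign $\epsilon(s)=-1$.

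For each edge $e$ we build a finite connected graph. Its vertices carry a label and a sign, and its edges have type $+$ or $-$. Adjacent vertices must have different labels and opposite signs. For each side $s$ of a triangle of $X$ attached to $e$, take:
\begin{itemize}
\item two vertices $v^\pm$, with labels $i^\pm(s)$ and sign $\epsilon(s)$, and a free half-edge of type $\pm$ at $v^\pm$;
\item a vertex with sign $-\epsilon(s)$ and a label different from both $i^+(s)$ and $i^-(s)$, joined to $v^\pm$ by an edge of type $\mp$.
\end{itemize}
Connect these pieces by chains of double edges, one of each type, through new vertices. This is possible because the allowed adjacencies between the six pairs (label, sign) form a hexagon. At each vertex there are equally many ends of the two types, say $d$.

Since $P$ has positive genus, it has a connected $d$-sheeted cover with $2d$ boundary circles. Replace a vertex labelled $i$ by such a cover of $P_i$, oriented according to its sign. Glue these surfaces along lifts of $c^\pm$, as prescribed by the edges of type $\pm$. The result is a connected oriented surface $F_e$, with one boundary circle for each free half-edge. Attach these circles to the copies of $c^\pm$ taken above, to obtain $Y$.

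Along each circle of the construction, distinct sheets map to distinct surfaces $P_i$. So $Y\to Y_0$ is a local isometry for metrics as in the previous subsection. It is thus $\pi_1$-injective, and it lifts to an embedding in the cover of $Y_0$ associated with $H=\pi_1(Y)$. Hence $Y$ embeds in $M_H$ by a homotopy equivalence.

Let $N$ be a regular neighbourhood of $Y$, and co-orient each $F_e$ using the orientation of $M_H$. Along the circle of $\Delta^\pm$, the surfaces $F_e$ and $F_{e'}$ induce one orientation and $F_{e''}$ induces the other. The cross-section of this binding is therefore a triangle reading $ee'=e''$ or $e'e=e''$, according to the cyclic order of the three sheets. That order is pulled back from $Y_0$, and is reversed by exchanging two labels. We choose the labels so that the first case always occurs. Then $N$ is a thickening of $2X$.
\end{proof}

Set $K=-\sum_e\chi(F_e)$.

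\begin{prop}\label{barrier:prop}
The manifold $N$ embeds $\pi_1$-injectively in a finite cover $M$ of $M_0$, so that its exterior $W$ has the following property. Every connected orientable incompressible surface $\Sigma$ properly embedded in $W$, with $\partial\Sigma\neq\emptyset$ and $\chi(\Sigma)\geqslant-K$, is boundary-parallel.
\end{prop}
\begin{proof}
Let $\ell_0$ be the length of a shortest closed geodesic in $M_0$, and choose $\rho$ with $\ell_0\sinh\rho>2\pi K$. The subgroup $H$ is separable, by the work of Agol and Wise \cite{Agol}. Hence any compact subset of $M_H$ embeds in some finite cover of $M_0$ covered by $M_H$ \cite{Sco}. Apply this to the union of $N$ and the closed $\rho$-neighbourhood of the convex core, and call the cover $M$.

The surface $\partial N$ is incompressible in $M$, so $W$ is irreducible and has incompressible boundary. The lifts of $N$ to $\matH^3$ correspond to the cosets $gH$ in $\pi_1(M)$. So do the translates $g\mathcal C$ of the convex hull $\mathcal C$ of the limit set of $H$. Distinct translates are more than $2\rho$ apart.

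Suppose that there is a counterexample $\Sigma$, and choose one with the largest Euler characteristic. It is not a disc. It is also $\partial$-incompressible. Otherwise a $\partial$-compression would turn it into boundary-parallel surfaces, and a band sum of such surfaces is boundary-parallel or compressible. Thus no essential arc of $\Sigma$ is homotopic into $\partial W$ relative to its endpoints.

It follows that the distinct boundary lines of a lift of $\Sigma$ to $\matH^3$ lie on distinct lifts of $N$. The axes of their stabilizers therefore lie in distinct translates of $\mathcal C$. This excludes an annulus, for which the two axes would coincide.

So $\chi(\Sigma)<0$, and $\Sigma$ is homotopic to a pleated surface with geodesic boundary \cite[Chapter 8]{ThuNotes}. This is a $1$-Lipschitz map from a hyperbolic surface of area at most $2\pi K$, sending its boundary to closed geodesics. In its universal cover, distinct boundary lines are more than $2\rho$ apart. The boundary thus has an embedded collar of width $\rho$, whose area is at least $\ell_0\sinh\rho>2\pi K$. This is a contradiction.
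\end{proof}

\subsection{Uniqueness of taut surfaces}
Fix $N\subset M$ as in Proposition~\ref{barrier:prop}. Let $\varphi\neq0$ be a cocycle, and put $S=S(\varphi)$. It is incompressible in $M$, and not null-homologous.

Let $R_1,R_2$ be transverse homologous surfaces. There is a locally constant integer function on $M\setminus(R_1\cup R_2)$, unique up to a constant, which increases by $1$ across $R_1$ and decreases by $1$ across $R_2$ in the direction of the co-orientations. We call it their \emph{height function}. The surfaces are \emph{adjacent} if it takes only two values. Adjacent surfaces are disjoint.

Adjacency is preserved by compressing one surface in the complement of the other. It is also preserved by deleting all sphere and torus components, provided the other components are incompressible. Indeed, each deleted component bounds a solid torus or a region contained in a ball. Such a region contains no incompressible surface of $M$, so the height function is unchanged near the remaining components.

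The Euler characteristic of $S$ is unbounded as $\varphi$ varies. The point of the next lemma is that an adjacent surface spends all but a bounded part of its Euler characteristic inside $N$.

\begin{lemma}\label{adjacent:lemma}
If $R$ is incompressible and adjacent to $S$, and $\chi(R)\geqslant\chi(S)$, then $R$ is isotopic to $S$.
\end{lemma}
\begin{proof}
Call \emph{gap} a region $F_e\times[\theta,\theta']$ between two consecutive sheets of $S$ in a page. A page with $\varphi(e)\neq0$ has $|\varphi(e)|-1$ gaps. Isotope $R$ in the complement of $S$ to minimize its intersection with $\partial N$ and with the vertical annuli of all the gaps. By the usual innermost disc argument, all the intersection curves are essential. They cut $R$ into $\pi_1$-injective pieces with $\chi\leqslant0$.

A vertical arc in a gap goes from the positive side of $S$ to its negative side, without crossing $S$. By adjacency it has algebraic intersection $\pm1$ with $R$. So some piece of $R$ in the gap projects to $F_e$ with non-zero degree. That piece has boundary, and its first Betti number is at least that of $F_e$. Hence its Euler characteristic is at most $\chi(F_e)$. Summing over the gaps and using \eqref{chi:eq}, we get
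$$-\chi(R\cap W)\leqslant-\chi(S)+\sum_{\varphi(e)\neq0}\big(|\varphi(e)|-1\big)\chi(F_e)\leqslant K.$$

By Proposition~\ref{barrier:prop}, the components of $R\cap W$ with boundary are boundary-parallel. Their product regions are handlebodies, and contain no closed component of $R$. After pushing them into $N$, we have $R=R_N\sqcup R_W$, with $R_N\subset N$ and $R_W\subset W$ closed.

By Lemma~\ref{book:lemma} we may assume that $R_N=S(\tau)$. The loops $\gamma_e$ lie in $N$, so $n_e\geqslant|R\cdot\gamma_e|=|\varphi(e)|$. Now \eqref{chi:eq} and $\chi(R)\geqslant\chi(S)$ force $R_W=\emptyset$ and $n_e=|\varphi(e)|$ for all $e$. Thus $\tau=\tau(\varphi)$. The co-orientations agree, because all the sheets in a page must meet $\gamma_e$ with the sign of $\varphi(e)$.
\end{proof}

Let $R$ be any surface without sphere components which is adjacent to $S$. Compress it as far as possible in the complement of $S$, and delete the spheres. This does not increase $\chi_-$, and it gives an incompressible surface adjacent to $S$. So Lemma~\ref{adjacent:lemma} implies that
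\begin{equation}\label{adjacent:eq}
\chi(R)\leqslant\chi(S).
\end{equation}

\begin{prop}\label{unique:prop}
The surface $S(\varphi)$ is taut, and every taut surface homologous to it is isotopic to it.
\end{prop}
\begin{proof}
Consider the norm-minimizing surfaces $R$ homologous to $S$ which have no sphere components and meet $S$ transversely in essential curves. Every taut surface in the class is isotopic to one of these. Let $R^\circ$ be the taut surface obtained from $R$ by deleting its tori. Let $f$ be the height function of the pair $S,R$. We prove that $R^\circ$ is isotopic to $S$, by induction on $\max f-\min f$.

If this number is $1$, then $R^\circ$ is adjacent to $S$, and Lemma~\ref{adjacent:lemma} applies. Otherwise let $V$ be the closure of the set where $f$ is maximal. Near a curve of $S\cap R$ it occupies at most one of the four quadrants. Its boundary is the union of a subsurface $S_V\subset S$, co-oriented into $V$, and a subsurface $R_V\subset R$, co-oriented out of $V$. Define
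$$S'=(S\setminus S_V)\cup R_V,\qquad R'=(R\setminus R_V)\cup S_V,$$
pushing $S'$ slightly to its positive side and $R'$ slightly to its negative side. Both are embedded and homologous to $S$. They have no sphere components, since they are made of pieces with $\chi\leqslant0$. The surface $S'$ is adjacent to $S$, and $R'$ is adjacent to $R$.

We have $\chi(S')+\chi(R')=\chi(S)+\chi(R)$, and \eqref{adjacent:eq} gives $\chi(S')\leqslant\chi(S)$. So $\chi(R')\geqslant\chi(R)$, and $R'$ is norm-minimizing. The curves of $R'\cap S$ are parallel to curves of $R\cap S$, and hence are essential.

The height function of $S,R'$ is obtained by subtracting $1$ from $f$ on $V$ and on the collar swept out by $R'$. This collar lies on the negative side of $R\setminus R_V$, where $f\geqslant\min f+1$, and on the negative side of $S_V$, where $f=\max f-1\geqslant\min f+1$. So the maximum drops and the minimum does not.

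By induction, $R'^\circ$ is isotopic to $S$. Since $R^\circ$ is adjacent to $R'^\circ$, an ambient isotopy makes it adjacent to $S$. Lemma~\ref{adjacent:lemma} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main:thm} and Corollary~\ref{main:cor}}
Passing to a double cover if necessary, we may assume that $M_0$ is oriented. Take $X,t,Z,\lambda$ from Proposition~\ref{pattern:prop}, and $N\subset M$ from Propositions~\ref{immersion:prop} and~\ref{barrier:prop}.

The homomorphism $\varphi\mapsto[S(\varphi)]\in H_2(M;\matZ)$ is injective, since $S(\varphi)\cdot\gamma_e=\varphi(e)$. We claim that the image of $Z$ is a direct summand. Suppose that $[S(\varphi)]=d\xi$ with $\varphi\in Z$ and $d\geqslant1$. Then $d$ divides every $\varphi(e)$, so $\varphi/d\in Z$. Since $H_2(M;\matZ)$ is free, we get $\xi=[S(\varphi/d)]$, which proves the claim.

By Poincar\'e duality, this summand is the set of classes having zero intersection with finitely many loops $\gamma_2,\ldots,\gamma_h$. Let $\gamma_1=\gamma_t$. Let $\gamma_0$ represent the integer combination of the $\gamma_e$ given by $\lambda$.

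The classes satisfying \eqref{slice:eq} are then precisely the $[S(\varphi)]$ with $\varphi\in Z$ and $\varphi(t)=1$. By Proposition~\ref{unique:prop}, the only taut surface in such a class is $S(\varphi)$. It is connected if and only if $\tau(\varphi)$ is, and $S(\varphi)\cdot\gamma_0=\lambda(\varphi)$. The theorem now follows from Proposition~\ref{pattern:prop}.

For the corollary, take $A$ non-recursive. By \eqref{chi:eq}, a computable bound on the genus would bound all the $|\varphi(e)|$. We could then decide whether $n\in A$ by inspecting finitely many patterns, which is impossible. \qed

\subsection{Proof of Theorem~\ref{incompressible:thm}}
Keep $A$ non-recursive, and take the signs $\varepsilon_e$ from Proposition~\ref{pattern:prop}. Given $n$, consider the system formed by \eqref{slice:eq} and by
$$S\cdot\gamma_0=n,\qquad\chi(S)=\sum_e\varepsilon_e\chi(F_e)\,(S\cdot\gamma_e).$$
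If $n\in A$, some connected incompressible surface $S(\varphi)$ satisfies it.

Conversely, let $S$ be any connected embedded solution. Its class is a non-zero class $[S(\varphi)]$, so $S$ is neither a sphere nor a torus. Moreover
$$\chi(S)=\sum_e\varepsilon_e\varphi(e)\chi(F_e)\geqslant\sum_e|\varphi(e)|\chi(F_e)=\chi(S(\varphi)).$$
Hence $S$ is taut, and $n\in A$ by Theorem~\ref{main:thm}. An algorithm for either problem would therefore decide $A$. \qed

\section{Normal surfaces and curves}\label{normal:section}
\subsection{Least weight surfaces}
Fix a simplicial triangulation of $M$. A taut surface is \emph{lw-taut} if it meets the edges in the least possible number of points among the taut surfaces in its homology class. Every non-zero class contains a normal lw-taut surface. For a normal surface $F$, let $C_F$ be the smallest face of the projective solution space containing it. The normal surfaces \emph{carried} by $C_F$ are those which use only the disc types occurring in $F$.

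\begin{thm}[Tollefson and Wang {\cite[Theorem 3.3]{TW}}]\label{TW:thm}
Let $F$ be a normal lw-taut surface. The normal surfaces carried by $C_F$ can be oriented so that they are all lw-taut and their homology classes are additive under normal sum.
\end{thm}

\subsection{Proof of Theorem~\ref{normal:thm}}
Let $M$ be the cover associated with a non-recursive set $A$. Only finitely many faces $C$ have the form $C_F$ with $F$ lw-taut. For each of them, fix orientations as in Theorem~\ref{TW:thm}. By additivity, the homology class of a surface carried by $C$ is a rational linear function $h_C$ of its normal coordinates.

Given $n$, form one system of linear equations for each face $C$ and each sign. It says that the coordinates not used by $C$ vanish, and that $\pm h_C$ satisfies \eqref{slice:eq} and has intersection $n$ with $\gamma_0$.

A connected normal solution of one of these systems is taut, so its existence implies $n\in A$. Conversely, if $n\in A$, then one of the classes concerned has a connected taut representative. By uniqueness, a normal lw-taut surface $F$ in that class is connected too. Its class is $\pm h_{C_F}(F)$, so it solves one of the systems.

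The faces and the maps $h_C$ are finite data independent of $n$. An algorithm as in the statement would therefore decide $A$. \qed

\subsection{Proof of Theorem~\ref{curves:thm}}
Let $A$ be recursively enumerable and not recursive. Take $\Lambda$ and $\lambda$ from Theorem~\ref{definable:thm}, with $w_1=1$ on $\Lambda$. Include among the conditions defining $\Lambda$ the equation $\sum w_j=m-1$ and the inequalities required of a system of pairings.

Given $n$, add the equation $\lambda(z)=n$. Make all the conditions homogeneous by multiplying their constant terms by $w_1$, and add $w_1>0$. For an integer solution $z$, the graph $G(z)$ has $m-w_1$ edges, so it can be connected only if $w_1=1$. Hence $n\in A$ if and only if some solution has a connected graph, which is then a tree.

Subdivide each edge of $G(z)$, and number the midpoints after the old vertices, one pairing at a time. The result is the graph of a system of $2k$ pairings on $m'=m+\sum w_j$ points. Each of these pairings matches two disjoint intervals, and so defines an involution exchanging them. The product $\pi(z)$ of the $2k$ involutions is a product of transpositions, one for each edge of the subdivided graph.

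If $\pi(z)$ is a single cycle, the graph is connected. Conversely, multiplying a permutation by a transposition of points in distinct cycles merges those cycles. So $\pi(z)$ is a single cycle when the graph is a tree.

Each involution cuts $\{1,\ldots,m'\}$ into five consecutive, possibly empty, blocks, and rearranges them in the order $1,4,3,2,5$. Represent it by a piece of trivalent train track, in which one branch splits into five, and these merge again in the new order. Join the $2k$ pieces cyclically, and thicken the branches to untwisted ribbons. The resulting ribbon graph is independent of $z$, and is dual to a triangulation of a closed orientable surface, with self-identifications of triangles allowed.

The lengths of the blocks give weights on the branches, and hence a normal multicurve. Its components correspond to the cycles of $\pi(z)$. Its edge weights are linear functions of $z$, and $z$ is recovered from them by an integer linear map. Thus our conditions on $z$, together with the condition that the weights come from $z$, form a homogeneous linear system in the edge weights. It is satisfied by a connected normal curve if and only if $n\in A$. \qed

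\end{document}
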